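\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Lmot}{\mathrm{L}_{\mathrm{mot}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf{1}}

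\begin{document}

\title[Euler classes of non-split quadratic forms]{On Euler classes and hyperbolic summands of non-split quadratic forms over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F42, 11E81 (11E12, 19G12)}
\keywords{quadratic forms, Witt index, $\A^1$-homotopy, obstruction theory, Euler classes}

\begin{abstract}
We compute the first non-vanishing $\A^1$-homotopy sheaf of the variety of hyperbolic pairs in a quadratic form which need not be split. For Witt index $n\geq 2$ and rank $>2n$ it is the quotient of $\bI^n$ by the transfers from the extensions over which the Witt index grows. This gives an Euler class which decides whether a form of Witt index at least $d$, over a $d$-dimensional regular ring containing a field of characteristic $\neq 2$, splits off a hyperbolic plane. Neither generic triviality nor a spin lift is needed. As consequences, splitting is a stable property in odd dimension and a topological one over $\R$. In characteristic $0$, a stable version of the class decides the question up to dimension $2n-3$.
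\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quadratic form over a ring can be isotropic at every point without having a hyperbolic plane $\HH$ as an orthogonal summand. Splitting theorems for forms whose Witt index is large compared with the dimension go back to Roy \cite{roy}. Wendt \cite{wendt} used $\A^1$-obstruction theory to treat the first unstable case, that of forms of rank $2d$ or $2d+1$ on a smooth affine $d$-fold over a perfect field. He assumes that the form is generically split and admits a spin lift, so that the obstruction can be read off from a Stiefel variety of a split group. A general form of Witt index $d$ has an anisotropic part which changes from point to point. The aim of this paper is to solve the splitting problem for these forms too.

\subsection{Splitting results}

All forms are non-degenerate. For a form $P$ over a domain, $i(P)$ is the Witt index over the fraction field, $P_x$ is the fiber at a point $x$, and $\op{V}(P)$ is the Stiefel variety of isometric embeddings $\HH\to P$. For a form $q$ over a field $k$ with $i(q)\geq n$, put
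\[
\op{T}^j_n(q)=\sum_{k'/k\text{ finite},\ i(q_{k'})>n} s_*\op{I}^j(k')\ \subseteq\ \op{I}^j(k).
\]
Here $s_*$ is the Scharlau transfer for a non-zero linear form $s\colon k'\to k$, and $\op{I}^0=\op{W}$. These groups define a subsheaf $\bT^j_n(q)$ of $\bI^j$, cf.~Section~\ref{sec:sheaves}.

\begin{theorem}\label{thm:sheaf}
Let $k$ be a field of characteristic $\neq 2$, let $n\geq 2$, and let $q$ be a form over $k$ of rank $>2n$ with $i(q)\geq n$. Then $\op{V}(q)$ is $\A^1$-$(n-2)$-connected and
\[
\bpi^{\A^1}_{n-1}(\op{V}(q))\cong \bI^n/\bT^n_n(q).
\]
This sheaf is non-zero if and only if $i(q)=n$.
\end{theorem}

Now let $P$ be a form on a regular integral scheme $X$ of dimension $d$, with $i(P)\geq d$. A $d$-dimensional totally isotropic subspace of the generic fiber extends to a subbundle outside a closed set of codimension $\geq 2$. The determinant of this subbundle extends to a line bundle $\sL$ on $X$. Every point $x$ of codimension $d$ gives a map $\op{W}(\kappa(x))\to\op{H}^d_{\op{Nis}}(X,\bI^d(\sL))$, well defined up to multiplication by a rank one form. The main result is the following.

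\begin{theorem}\label{thm:main}
Let $A$ be a regular domain of dimension $d\geq 2$ containing a field of characteristic $\neq 2$, let $X=\Spec A$, and let $P$ be a form over $A$ of rank $r$ with $i(P)\geq d$.
\begin{enumerate}
\item If $r>2d$, then $P$ splits off a hyperbolic plane if and only if its Euler class
\[
e(P)\in\op{coker}\Bigl(\bigoplus_{x\in X^{(d)}}\op{T}^0_d(P_x)\longrightarrow \op{H}^d_{\op{Nis}}(X,\bI^d(\sL))\Bigr)
\]
vanishes.
\item If $r=2d\geq 6$, then $P$ splits off a hyperbolic plane if and only if its Euler class
\[
e(P)\in \op{H}^d_{\op{Nis}}(X,\KMW_d(\sL))\times\op{H}^d_{\op{Nis}}(X,\KMW_{d-1}(\sL))
\]
vanishes.
\item If $P$ has a totally isotropic subbundle $E$ of rank $d$, and $\sL=\det E$ is formed from it, then $e(P)$ is the image of Morel's Euler class $e(E)$ in case (1), and it is $(e(E),0)$ in case (2).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
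Theorem~1.2 of \cite{wendt} concerns the case where $A$ is smooth over a perfect field, $r\leq 2d+1$, and $P$ has a spin lift. If $\sL$ is a square, the group in (2) is the one found there. In odd rank there is a discrepancy. For $q=\HH^n\perp\langle1\rangle$, Theorem~\ref{thm:sheaf} gives $\bI^n$ for all $n$, whereas \cite{wendt} has $\KMW_n/(1+\langle(-1)^n\rangle)$. The two agree if $n$ is odd or $-1$ is a square. The connecting map in \cite[Section 3]{wendt} is computed for two orthogonal vectors of length $1$, that is, for $\langle1,1\rangle$ in place of $\HH$. For hyperbolic pairs the real points are homotopy equivalent to $S^n\times S^{n-1}$. Here $\pi_{n-1}=\Z$, which excludes $\KMW_n/2$ for even $n$.
\end{remark}

Say that $P$ \emph{stably splits off a hyperbolic plane} if $P\perp\HH^j\cong P'\perp\HH^{j+1}$ for some form $P'$ and some $j$.

\begin{theorem}\label{thm:consequences}
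Let $X$ and $P$ be as in Theorem~\ref{thm:main}, with $r>2d$.
\begin{enumerate}
\item If $d$ is odd and $P$ stably splits off a hyperbolic plane, then it splits off a hyperbolic plane.
\item If $d$ is even, then $P$ stably splits off a hyperbolic plane if and only if $e(P)$ maps to zero in the quotient of $\op{H}^d_{\op{Nis}}(X,\bI^d/\bI^{d+1})$ by the classes of the points $x\in X^{(d)}$ with $i(P_x)>d$.
\item Let $X$ be a smooth variety over $\R$, and let $P_+$ and $P_-$ be the positive and negative definite parts of $P$ on $X(\R)$. Then $P$ splits off a hyperbolic plane if and only if $P_+$ and $P_-$ both have a nowhere vanishing continuous section.
\end{enumerate}
\end{theorem}

For smooth varieties the cohomology group in (2) is $\op{CH}^d(X)/2$. By (1), stably trivial forms of rank $2d+1$ split off a hyperbolic plane when $d$ is odd, as suggested in \cite[Section 5.2]{wendt}. This fails for every even $d$, cf.~Example~\ref{ex:real}. Part (3) is an analogue of results on vector bundles over real varieties \cite{BDM,AFL}.

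In characteristic $0$ one class suffices in a much larger range. Let $e^{\op{st}}(P)$ be the canonical map from $\one_X$ to the cofiber of $\Sigma^\infty_+\op{V}(P)\to\one_X$ in $\op{SH}(X)$.

\begin{theorem}\label{thm:meta}
Let $X$ be a smooth affine variety of dimension $d$ over a field $F$ of characteristic $0$, and let $P$ be a form of rank $r$ on $X$ with $i(P)\geq n\geq 3$ and $d\leq 2n-3$.
\begin{enumerate}
\item $P$ splits off a hyperbolic plane if and only if $e^{\op{st}}(P)=0$.
\item Assume that $-1$ is a sum of squares in $F$, and that $r$ is odd or $r>2d$. If $P$ splits off a hyperbolic plane over a finite \'etale cover of odd degree, then it does so over $X$.
\end{enumerate}
\end{theorem}

Part (1) rests on the suspension theorem of Asok, Bachmann and Hopkins \cite{ABH}. Part (2) is a global version of Springer's theorem; for semilocal rings see \cite{scully,GN}.

The overall strategy is that of Morel's theory of the Euler class \cite{MField} and of \cite{wendt}, with representability obtained as in \cite{AHW1,AHW2}. The decomposition of the isotropic cone in Section~\ref{sec:cone} is modelled on those in \cite{ADF,ADO}. The $\A^1$-connected components of non-split affine quadrics are studied in \cite{BG}. We do not treat characteristic $2$, singular rings, or the case $(d,r)=(2,4)$, in which the relevant homotopy sheaf is non-abelian.

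\subsection{Structure of the paper}
Section~\ref{sec:prelims} sets up obstruction theory for non-split forms. Section~\ref{sec:cone} finds generators and relations for the homotopy sheaf over a field, and Section~\ref{sec:stiefel} globalizes the result. The splitting theorems and some examples are in Section~\ref{sec:splitting}. Theorem~\ref{thm:meta} is proved in Appendix~\ref{sec:meta}.

\section{Preliminaries on quadratic forms and Stiefel varieties}\label{sec:prelims}

From now on, fields have characteristic $\neq 2$, and a \emph{regular ring} is a regular Noetherian ring of finite dimension containing such a field. Sheaves and cohomology refer to the Nisnevich topology. We write $\Sing$ for the singular construction and $\Lmot$ for motivic localization. Standard facts on forms over fields are taken from \cite{EKM}.

\subsection{Quadratic forms over regular rings}

\begin{lemma}\label{lem:forms}
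Let $B$ be a regular domain.
\begin{enumerate}
\item If $P$ is a form over $B$ with $i(P)\geq n$, then Zariski-locally $P\cong\HH^n\perp P_0$.
\item A form $Q$ over $B[t]$ with $i(Q)\geq 1$ is extended from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$, (1) is the theorem of Panin--Pimenov and Scully \cite{PP,scully}. The general case follows by induction and Witt cancellation over the fraction field $K$.

For (2), let $Q_0$ be the restriction of $Q$ to $t=0$. By Harder's theorem $Q\cong Q_0$ over $K[t]$. Hence $Q$ defines a generically trivial $\op{O}(Q_0)$-torsor over $B[t]$. The associated double cover has a rational section, hence a section, so the torsor comes from a generically trivial $\op{SO}(Q_0)$-torsor. By (1), $\op{SO}(Q_0)$ is totally isotropic. For a totally isotropic reductive group over a regular ring containing a field, generically trivial torsors over the affine line are extended. This is a theorem of Stavrova, cf.~\cite[Theorem 1.5]{ces}.
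\end{proof}

Let $k\{t_1,\dots,t_c\}$ be the henselization of $k[t_1,\dots,t_c]$ at the origin.

\begin{lemma}\label{lem:popescu}
A henselian regular local ring $R$ is a filtered colimit, along local homomorphisms, of rings $R_i\cong k_i\{t_1,\dots,t_{c_i}\}$ with $k_i$ finitely generated over the prime field. For large $i$, one can arrange that a given regular system of parameters of $R$ is the image of some of the variables, and that a given form over $R$ is induced from a form over $k_i$.
\end{lemma}

\begin{proof}
By Popescu's theorem, $R$ is such a colimit of henselizations $R_i$ of smooth schemes over the prime field. The residue field $k_i$ is separably generated, so it lifts to $R_i$. Then any regular system of parameters of $R_i$ gives $R_i\cong k_i\{t_1,\dots,t_{c_i}\}$. Elements which map to a regular system of parameters of $R$ are independent in $\mathfrak m_i/\mathfrak m_i^2$. Finally, forms over $R_i$ are diagonalizable, and every unit of $R_i$ is a constant times a square.
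\end{proof}

The sheaves we use are sheafifications of functors commuting with filtered colimits of rings. Their cohomology on open subsets, with or without supports, therefore commutes with the colimit in Lemma~\ref{lem:popescu}. We refer to this as \emph{continuity}.

\subsection{Witt sheaves and transfers}\label{sec:sheaves}

Morel's sheaves $\KMW_j$ and $\bI^j=\KMW_j/h$, where $h=1+\langle-1\rangle$, are defined over the prime field \cite{puissances,MField}. They extend to regular rings by continuity. For $R=k\{t_1,\dots,t_c\}$ we have $\bI^j(R)\subseteq\op{W}(R)=\op{W}(k)$, and reduction maps $\bI^j(R)$ into $\op{I}^j(k)$. Hence $\bI^j(R)=\op{I}^j(k)$. By continuity, the stalk of $\bI^j$ at any point $x$ of a regular scheme is $\op{I}^j(\kappa(x))$.

The group $s_*\op{I}^j(k')$ is a $\op{W}(k)$-submodule of $\op{I}^j(k)$ which does not depend on $s$. Purely inseparable extensions have odd degree, so by Springer's theorem it suffices to use separable extensions $k'/k$ in the definition of $\op{T}^j_n(q)$. It follows that $\op{T}^j_n(q)$ is functorial for all field extensions, and that it commutes with filtered colimits of fields.

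For a form $P$ with $i(P)\geq n$ over a regular ring, let $\bT^j_n(P)\subseteq\bI^j$ consist of the sections whose germ at every point $x$ lies in $\op{T}^j_n(P_x)$. This subsheaf is stable under rank one forms, so it can be twisted by line bundles.

\subsection{Stiefel varieties}

Let $\Emb(P_1,P)$ be the scheme of isometric embeddings $P_1\to P$, so that $\op{V}(P)=\Emb(\HH,P)$. Let $\op{C}(P)$ be the scheme of unimodular isotropic vectors in $P$. The map $\op{V}(P)\to\op{C}(P)$ which sends a hyperbolic pair to its first vector is a torsor under a vector bundle, hence an $\A^1$-equivalence. Similarly, $\op{Q}_{2n-1}=\Emb(\langle1\rangle,\HH^n)$ is $\A^1$-equivalent to $\A^n\setminus0$.

\begin{proposition}\label{prop:naive}
Let $P_1$ and $P$ be forms over a regular domain $A$. Assume that $P\cong P_1\perp Q$ over the fraction field, with $Q$ isotropic.
\begin{enumerate}
\item The map $\Sing\Emb(P_1,P)\to\Lmot\Emb(P_1,P)$ is an equivalence on smooth affine $A$-schemes.
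\item If $P_1=P_2\perp P_3$ and $P=P_2\perp P'$, then
\[
\Emb(P_3,P')\to\Emb(P_1,P)\to\Emb(P_2,P)
\]
is an $\A^1$-fiber sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathscr B$ be the presheaf of groupoids on smooth $A$-schemes given by the forms which Zariski-locally contain a hyperbolic plane. By Lemma~\ref{lem:forms}, it satisfies Nisnevich descent and $\pi_0\mathscr B$ is $\A^1$-invariant on affine schemes. Hence $\Sing\mathscr B$ satisfies affine Nisnevich excision, and on affine schemes $\Sing$ preserves homotopy fibers of maps to $\mathscr B$ \cite[Sections 4.2 and 5.1]{AHW1}.

By Witt cancellation and Lemma~\ref{lem:forms}(1), the complement of an embedding $P_1\to P$ belongs to $\mathscr B$. So $\Emb(P_1,P)$ is the homotopy fiber over $P$ of $-\perp P_1\colon\mathscr B\to\mathscr B$. Thus $\Sing\Emb(P_1,P)$ satisfies affine Nisnevich excision, which gives (1) by \cite[Section 2.1]{AHW2}. For (2), write $-\perp P_1$ as the composite of $-\perp P_3$ and $-\perp P_2$.
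\end{proof}

\subsection{Obstruction theory}

Let $P$ be a form with $i(P)\geq2$ over a regular domain $A$ of dimension $d$, and put $X=\Spec A$. Let $\sV(P)$ be the restriction of $\Lmot\op{V}(P)$ to the small Nisnevich site of $X$. By Proposition~\ref{prop:naive}, its stalk at $x$ is $\Sing\op{V}(P)(\mathscr O^h_{X,x})$, and $P$ splits off a hyperbolic plane if and only if $\sV(P)(X)$ is non-empty.

The Nisnevich $\infty$-topos of $X$ has homotopy dimension $\leq d$ \cite[Section 3]{CM}. We use this in the following two forms.
\begin{enumerate}
\item[(O1)] A map of sheaves of spaces with stalkwise $(d-1)$-connected homotopy fibers is surjective on $\pi_0$ of global sections.
\item[(O2)] Let $\sV$ be a sheaf of spaces whose stalks are $(d-2)$-connected with abelian $\pi_{d-1}$, where $d\geq2$. The sheaf $\bpi_{d-1}\sV$ is then defined without a base point, and $\tau_{\leq d-1}\sV$ is a gerbe. Its class in $\op{H}^d(X,\bpi_{d-1}\sV)$ is natural in $\sV$, and it vanishes if and only if the gerbe has a section \cite[Section 7.2.2]{HTT}. By (O1), this happens if and only if $\sV(X)$ is non-empty.
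\end{enumerate}

If $E$ is a vector bundle of rank $n\geq2$, then $\Lmot(E\setminus0)$ is $(n-2)$-connected with $\bpi_{n-1}=\KMW_n(\det E)$ \cite{MField}. For $n=d$ the class in (O2) is Morel's Euler class $e(E)$.

\section{The isotropic cone and transfers}\label{sec:cone}

In this section $k$ is a field and $q=\HH^n\perp q_0$, where $n\geq2$ and $q_0$ has rank $m\geq1$. We allow $q_0$ to be isotropic. The field $k$ may be imperfect; such fields occur as residue fields even on varieties over perfect fields. We write
\[
\op{C}=\op{C}(q)=\Bigl\{(x,y,z)\in(\A^n\times\A^n\times\A^m)\setminus0\ \Big|\ \sum x_iy_i+q_0(z)=0\Bigr\}.
\]
The closed subscheme $Z=\{x=0\}$ has codimension $n$. On its complement $\op{C}^\circ$, the projection $x\colon\op{C}^\circ\to\A^n\setminus0$ is a Zariski-locally trivial bundle of affine spaces, hence an $\A^1$-equivalence. In particular, any two lifts to $\op{C}^\circ$ of an endomorphism of $\A^n\setminus0$ are $\A^1$-homotopic. We put
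\[
\iota\colon\A^n\setminus0\to\op{C},\quad x\mapsto(x,0,0),\qquad\qquad\bpi=\bpi^{\A^1}_{n-1}(\op{C}).
\]
Up to $\A^1$-equivalence, $\iota$ is the map $\op{Q}_{2n-1}\to\op{V}(q)$ sending $(x,y)$ to the pair $((x,0,0),(0,y,0))$.

\subsection{Generators}

The following lemma is due to Morel.

\begin{lemma}\label{lem:fields}
Let $\mathscr Z$ be a pointed motivic space over $k$. If $\mathscr Z(K)$ is $j$-connected for all infinite function fields $K$ of smooth $k$-varieties, then $\mathscr Z$ is $j$-connected.
\end{lemma}

\begin{proof}
We must show that a map $Y\to\Omega^i\mathscr Z$, with $i\leq j$ and $Y$ a smooth variety, is locally null. Replacing $Y$ by $Y\times\A^1$, we may assume that $k(Y)$ is infinite. The map is then null on a dense open subset $Y'$, so it factors through $Y/Y'$. This space is $\A^1$-connected by \cite[Lemma 6.1.4]{connectivity}, which gives the claim.
\end{proof}

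\begin{proposition}\label{prop:generators}
The scheme $\op{C}$ is $\A^1$-$(n-2)$-connected, and $\iota_*\colon\KMW_n\to\bpi$ is an epimorphism which factors through $\bI^n$. If $q_0$ is isotropic, then $\bpi=0$.
\end{proposition}

\begin{proof}
Let $K$ be an infinite function field. By Proposition~\ref{prop:naive} we have $\Lmot\op{C}(K)\simeq\Sing\op{V}(K)$, where $\op{V}=\op{V}(q)$. Let $\op{V}^\circ\subseteq\op{V}$ be the preimage of $\op{C}^\circ$. Its complement has codimension $n$.

The group $G=\op{SO}(q)$ is absolutely almost simple and isotropic, and it is transitive on $\op{V}$. It is generated, as an algebraic group, by the unipotent radicals of two opposite proper parabolic subgroups. A long enough product of these gives a dominant morphism $\gamma\colon\A^N\to G$ with $\gamma(0)=1$.

Let $T\subseteq\Sing\op{V}(K)$ be a finite simplicial subset of dimension $<n$. For a simplex $\sigma\colon\Delta^j_K\to\op{V}$ of $T$, the elements $g\in G$ for which $g\sigma$ does not land in $\op{V}^\circ$ form a constructible set of dimension at most $\dim G+j-n<\dim G$. Hence there is $\lambda\in K^N$ with $\gamma(\lambda)T\subseteq\Sing\op{V}^\circ(K)$. The homotopy $\gamma(t\lambda)$ shows that $T\to\Lmot\op{C}(K)$ factors, up to free homotopy, through $\Lmot(\A^n\setminus0)(K)$.

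It follows that $\Lmot\op{C}(K)$ is $(n-2)$-connected, and that every element of its $\pi_{n-1}$ is freely homotopic to one in the image of $\iota$. For $n\geq3$ this says that $\iota$ is surjective on $\pi_{n-1}$. For $n=2$, the map $\op{Q}_3=\op{SL}_2\to\op{V}$ is an orbit map. Its image in $\pi_1$ is therefore central, and surjectivity follows again. Now apply Lemma~\ref{lem:fields} to $\Lmot\op{C}$ and to the homotopy fiber of $\Lmot\iota$. This proves the statements on connectivity and surjectivity.

The endomorphism $(t_1^2,t_2,\dots,t_n)$ of $\A^n\setminus0$ acts on $\KMW_n$ as multiplication by $h$, since $[a^2]=h[a]$. Choose $v$ with $q_0(v)=a\neq0$. Then
\[
t\longmapsto\bigl((t_1^2,t_2,\dots,t_n),\ (-a,0,\dots,0),\ t_1v\bigr)
\]
is a lift of this endomorphism which extends to a morphism $\A^n\to\op{C}$. Hence $\iota_*\circ h=0$. If $v\neq0$ is isotropic for $q_0$, then $x\mapsto(x,0,v)$ is a lift of the identity which extends to $\A^n$. In that case $\iota_*=0$.
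\end{proof}

\subsection{Relations}

Let $\op{N}(q)$ be the kernel of
\[
\op{I}^n(k)\longrightarrow\bpi(k)=\pi_{n-1}\Sing\op{V}(q)(k).
\]
This description shows that $\op{N}(q)$ is functorial for all field homomorphisms and commutes with filtered colimits.

\begin{proposition}\label{prop:perfect}
Assume that $k$ is perfect.
\begin{enumerate}
\item There is a quotient homotopy module $\bM_*$ of $\bI^*$ such that $\bM_j(l)=\op{I}^j(l)/\op{T}^j_n(q_l)$ for all finitely generated fields $l/k$. The projection $\bI^n\to\bM_n$ factors through $\bpi$.
\item We have $\op{N}(q)=\op{T}^n_n(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over a perfect field, homotopy modules are equivalent to Milnor--Witt cycle modules \cite{feld}. It therefore suffices to check that the groups $\op{T}^j_n(q_l)$ are stable under restrictions, transfers, multiplication by $\op{K}^{\op{MW}}_*$, and residues. The first three follow from Section~\ref{sec:sheaves}, transitivity of transfers, and the projection formula. For the last, the residue of a transfer from $l'$ is a sum of transfers from the residue fields of the extended valuations. If $q_0$ is isotropic over $l'$, it is isotropic over these residue fields.

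The projection $\KMW_n\to\bM_n$ defines a class in $\op{H}^{n-1}(\A^n\setminus0,\bM_n)$. Let $\xi$ be its pullback to $\op{C}^\circ$. Up to a unit, $\xi$ is represented in the Rost--Schmid complex by $\langle\!\langle x_1\rangle\!\rangle$ on $\{x_2=\dots=x_n=0\}$. The obstruction to extending $\xi$ to $\op{C}$ consists of its residues in the groups $\bM_0(\kappa(\zeta))$, where $\zeta$ runs through the generic points of $Z$.

If $m\geq2$, then $z\neq0$ and $q_0(z)=0$ at each $\zeta$, so these groups vanish. If $q_0=az^2$, then $z,x_2,\dots,x_n$ are local parameters at $\zeta$. On $\{x_2=\dots=x_n=0\}$ the function $x_1=-az^2/y_1$ has even valuation, so the residue vanishes. Thus $\xi$ extends to a map $\op{C}\to\op{K}(\bM_n,n-1)$, and this map induces the required factorization.

(2) By (1) we have $\op{N}(q)\subseteq\op{T}^n_n(q)$. For the converse we use that $\bpi$ is strictly $\A^1$-invariant \cite{MField}. In particular, an element of $\bpi(l(t))$ whose residues in $\bpi_{-1}$ vanish at all closed points of $\A^1_l$ is constant.

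We first show that $\op{T}^{n-1}_n(q_l)$ maps to zero in $\bpi_{-1}(l)$ for every finite extension $l/k$. Let $l'=l[t]/(p)$ be a field over which $q_0$ is isotropic, and let $\beta\in\op{I}^{n-1}(l')$. By Milnor's exact sequence there is $\theta\in\op{I}^n(l(t))$ whose only residue on $\A^1_l$ is $\beta$, at the point $p$. By Proposition~\ref{prop:generators} we have $\bpi_{-1}(l')=0$. Hence the image of $\theta$ in $\bpi(l(t))$ is constant, and its residue at $\infty$ vanishes. By Scharlau's reciprocity law, the residue of $\theta$ at $\infty$ is $-s_*\beta$ for a non-zero linear form $s$ independent of $\beta$. This proves the claim.

Now let $k'/k$ be a finite extension over which $q_0$ is isotropic. The group $\op{I}^n(k')$ is generated by the elements $\langle\!\langle a\rangle\!\rangle\beta$ with $a\in k'^\times$ and $\beta\in\op{I}^{n-1}(k')$. Consider
\[
\theta=s_*\bigl(\langle\!\langle 1+t(a-1)\rangle\!\rangle\,\beta\bigr)\in\op{I}^n(k(t)).
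\]
Its residue at a closed point $w\in\A^1_k$ lies in $\op{T}^{n-1}_n(q_{\kappa(w)})$. By the claim, its image in $\bpi(k(t))$ is constant. But $\theta$ is unramified at $t=0$ and $t=1$, with values $0$ and $s_*(\langle\!\langle a\rangle\!\rangle\beta)$. So the latter element lies in $\op{N}(q)$.
\end{proof}

\begin{proposition}\label{prop:frobenius}
If $l/k$ is purely inseparable, then $\op{I}^j(k)\to\op{I}^j(l)$ is an isomorphism. It identifies $\op{T}^j_n(q)$ with $\op{T}^j_n(q_l)$, and $\op{N}(q)$ with $\op{N}(q_l)$. Consequently, $\op{N}(q)=\op{T}^n_n(q)$ for every field $k$.
\end{proposition}

\begin{proof}
Let $p$ be the characteristic, and first take $l=k^{1/p}$. Let $\varphi\colon l\to k$ be the isomorphism $a\mapsto a^p$. Since $p$ is odd, $\langle a^p\rangle\cong\langle a\rangle$. Hence $\varphi$ carries $(q_0)_l$ to a form isometric to $q_0$, and the composite $\op{I}^j(k)\to\op{I}^j(l)\xrightarrow{\varphi}\op{I}^j(k)$ is the identity. By transport of structure, $\varphi$ maps $\op{T}^j_n(q_l)$ onto $\op{T}^j_n(q)$ and $\op{N}(q_l)$ onto $\op{N}(q)$. This proves the first assertions for $k^{1/p}$. They follow for the perfect closure by passing to the colimit, and then for every $l$, because $k$ and $l$ have the same perfect closure. The last assertion now follows from Proposition~\ref{prop:perfect}.
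\end{proof}

\section{On $\A^1$-homotopy sheaves of non-split Stiefel varieties}\label{sec:stiefel}

We now pass from fields to regular rings. The sheaf $\bpi_{n-1}\sV(P)$ is first described locally, and a purity statement then allows us to glue the local descriptions.

\begin{proposition}\label{prop:local}
Let $P=\HH^n\perp P_0$ be a form over a regular ring, with $n\geq2$ and $P_0$ of positive rank. Then $\sV(P)$ has $(n-2)$-connected stalks, and $\iota$ induces an isomorphism $\bI^n/\bT^n_n(P)\cong\bpi_{n-1}\sV(P)$. The stalk of this sheaf at $x$ is $\op{I}^n(\kappa(x))/\op{T}^n_n(P_x)$.
\end{proposition}

\begin{proof}
It suffices to prove the assertions about stalks. By Lemma~\ref{lem:popescu} and continuity, we may assume that the local ring is $R=k\{t_1,\dots,t_c\}$ and that $P_0$ is extended from a form $q_0$ over $k$. Proposition~\ref{prop:generators} gives the connectivity and a surjection $\op{I}^n(k)=\bI^n(R)\to\bpi(R)$. Hence $\bpi(k)\to\bpi(R)$ is surjective. It is injective because $k\to R$ has a retraction. We conclude by Proposition~\ref{prop:frobenius}.
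\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaf}]
Apply Proposition~\ref{prop:local} to all smooth $k$-algebras. If $i(q)>n$, the sheaf vanishes. Suppose that $i(q)=n$. By Springer's theorem this remains true over the perfect closure $k'$, and $\op{T}^0_n(q_{k'})\subseteq\op{I}(k')$. Iterated residues map $\op{T}^n_n(q_{k'(t_1,\dots,t_n)})$ into $\op{T}^0_n(q_{k'})$, whereas they map $\langle\!\langle t_1,\dots,t_n\rangle\!\rangle$ to a form of rank one. So this Pfister form is non-zero in $\bpi(k(t_1,\dots,t_n))$.
\end{proof}

Call a sheaf $M$ on a regular scheme \emph{pure} if $M\cong j_*j^*M$ for every open immersion $j$ whose complement has codimension $\geq2$.

\begin{lemma}\label{lem:pure}
Let $P=\HH^n\perp P_0$ be as in Proposition~\ref{prop:local}, and put $\bpi=\bpi_{n-1}\sV(P)$.
\begin{enumerate}
\item The sheaf $\bpi$ and its quotient by the image of $\bI^{n+1}$ are pure. So are the sheaves $\KMW_j$.
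\item At a point $x$ of codimension $n$, the map $\op{H}^n_x(\bI^n)\to\op{H}^n_x(\bpi)$ is isomorphic to the projection $\op{W}(\kappa(x))\to\op{W}(\kappa(x))/\op{T}^0_n(P_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements can be checked over a henselian local ring $R=\op{colim}R_i$ as in Lemma~\ref{lem:popescu}.

First consider $R_i=k\{t_1,\dots,t_c\}$, with $P$ extended from a form $q$ over $k$. Let $k'$ be the perfect closure of $k$. The map $\Spec k'\{t_1,\dots,t_c\}\to\Spec R_i$ is a universal homeomorphism, so it induces an equivalence of small Nisnevich sites. By Propositions~\ref{prop:frobenius} and~\ref{prop:local}, this equivalence identifies the respective sheaves $\bI^j$ and $\bpi$. Over $k'$ these sheaves and the quotient in (1) are strictly $\A^1$-invariant, hence pure \cite{MField}. The same holds for $\KMW_j$, which is defined over the prime field.

Over $k'$, the map $\bpi\to\bM_n$ is an isomorphism on finitely generated fields by Proposition~\ref{prop:frobenius}. It is therefore an isomorphism, and $\bpi_{-n}=\bM_0$. By homotopy purity, the cohomology of $\bI^n\to\bpi$ in degree $n$ with supports in $\{t_1=\dots=t_n=0\}$ is the map $\mathbf W\to\bM_0$ evaluated on $k'\{t_{n+1},\dots,t_c\}$. This map is surjective and its source is $\op{W}(k')$. By the retraction argument of Proposition~\ref{prop:local}, it is $\op{W}(k')\to\bM_0(k')$, that is, $\op{W}(k)\to\op{W}(k)/\op{T}^0_n(q)$. The identification is multiplication by the Thom class of $(t_1,\dots,t_n)$, so it is compatible with the transition maps. Continuity now gives (2).

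For (1), let $U\subseteq\Spec R$ have complement of codimension $\geq2$. It is the preimage of an open set $U_i\subseteq\Spec R_i$. The complement of $U_i$ cannot contain a set $\{f=0\}$ with $f\in\mathfrak m_i$, since the preimage of such a set has codimension $\leq1$. As $R_i$ is factorial, this complement has codimension $\geq2$. So (1) follows by continuity as well.
\end{proof}

Let $P$ be a form over a regular domain $A$, with $i(P)\geq n\geq2$, and put $X=\Spec A$. The isotropic Grassmannian is proper. Hence there are an open set $U\subseteq X$ with complement of codimension $\geq2$ and a totally isotropic subbundle $E\subseteq P|_U$ of rank $n$. Let $\sL$ be the line bundle on $X$ extending $\det E$. The inclusion $E\setminus0\to\op{C}(P)|_U$ induces
\[
\iota_E\colon\KMW_n(\sL)|_U\longrightarrow\bpi_{n-1}\sV(P)|_U.
\]

\begin{proposition}\label{prop:global}
Let $r$ be the rank of $P$, and exclude the case $r=2n=4$. The stalks of $\sV(P)$ are $(n-2)$-connected, and
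\[
\bpi_{n-1}\sV(P)\cong
\begin{cases}
(\bI^n/\bT^n_n(P))(\sL)& r>2n,\\
\KMW_n(\sL)\times\KMW_{n-1}(\sL)& r=2n.
\end{cases}
\]
Over $U$, the map $\iota_E$ is the projection in the first case and the inclusion of the first factor in the second.
\end{proposition}

\begin{proof}
Let $r>2n$. Locally on $U$ there are decompositions $P\cong\HH^n\perp P_0$ which take $E$ to the standard Lagrangian of $\HH^n$. By Proposition~\ref{prop:local}, $\iota_E$ induces the asserted isomorphism over $U$. By Lemma~\ref{lem:forms}(1), both sides are locally on $X$ of the form considered in Proposition~\ref{prop:local}. They are therefore pure, and the isomorphism extends to $X$.

Let $r=2n\geq6$, so that $P$ is locally $\HH^n$. For the split form we follow \cite[Section 4]{wendt}. The decomposition $\HH=\langle1\rangle\perp\langle-1\rangle$ and Proposition~\ref{prop:naive} give an $\A^1$-fiber sequence
\[
\op{Q}_{2n-2}=\Bigl\{z^2-\sum_{i\geq2}x_iy_i=1\Bigr\}\longrightarrow\op{V}(\HH^n)\longrightarrow\op{Q}_{2n-1},
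\]
which is split by $\iota$. By \cite{ADF}, $\op{Q}_{2n-2}$ is $\A^1$-equivalent to the Thom space of the normal bundle of the affine space $\{x_2=\dots=x_n=0,\ z=1\}$. This gives the connectivity, and $\bpi_{n-1}=\KMW_n\times\KMW_{n-1}$.

For a unit $u$, the isometry $(x_n,y_n)\mapsto(ux_n,u^{-1}y_n)$ preserves the sequence, its section and the base points. It acts on both factors as $\langle u\rangle$. Over $U$, choose local isometries $P\cong\HH^n$ which take $E$ to the standard Lagrangian. A transition function with determinant $u$ on $E$ is locally the product of the above isometry, of elementary matrices, and of an element of the unipotent radical of the stabilizer of the Lagrangian. The last two kinds are $\A^1$-homotopic to the identity. This gives the isomorphism over $U$, and it extends to $X$ by purity.
\end{proof}

\section{The splitting theorems and examples}\label{sec:splitting}

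It remains to compute the top cohomology of the sheaves found in Section~\ref{sec:stiefel}, and to draw the consequences.

\subsection{Proofs of the splitting results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:global} with $n=d$, and put $\bpi=\bpi_{d-1}\sV(P)$. Define $e(P)\in\op{H}^d(X,\bpi)$ to be the class given by (O2). It vanishes if and only if $P$ splits off a hyperbolic plane. This proves (2). Part (3) follows from the naturality of the class for $E\setminus0\to\op{C}(P)$, taking $U=X$.

For (1), write $\bT=\bT^d_d(P)(\sL)$. Since $X$ has cohomological dimension $\leq d$, the sequence
\[
\op{H}^d(X,\bT)\to\op{H}^d(X,\bI^d(\sL))\to\op{H}^d(X,\bpi)\to0
\]
is exact. For any sheaf $M$ we have $\op{H}^j_x(X,M)=0$ if $j>\op{codim}x$. By the coniveau spectral sequence, $\op{H}^d(X,M)$ is therefore generated by the groups $\op{H}^d_x(X,M)$ with $x\in X^{(d)}$. The image of $\op{H}^d_x(X,\bT)$ in $\op{H}^d_x(X,\bI^d(\sL))\cong\op{W}(\kappa(x))$ is the kernel of the map to $\op{H}^d_x(X,\bpi)$. By Lemma~\ref{lem:pure}(2), this kernel is $\op{T}^0_d(P_x)$. So $\op{H}^d(X,\bpi)$ is the stated cokernel.
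\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}(1) and (2)]
We first note that $Q\perp\HH\cong Q'\perp\HH$ implies $Q\cong Q'$ if $i(Q)>d$. Indeed, the stalks of $\sV(Q\perp\HH)$ are $d$-connected by Proposition~\ref{prop:local} with $n=d+1$. By (O1), its space of global sections is connected. Any two hyperbolic pairs in $Q\perp\HH$ are thus joined by a chain of hyperbolic pairs over $A[t]$. Their complements are isometric by Lemma~\ref{lem:forms}(2).

Consequently, $P$ stably splits off a hyperbolic plane if and only if the scheme $\op{V}'=\Emb(\HH^2,P\perp\HH)$ has a section. Proposition~\ref{prop:naive} gives an $\A^1$-fiber sequence
\[
\op{V}(P)\to\op{V}'\to\op{V}(P\perp\HH)
\]
whose base is $(d-1)$-connected. So $\Lmot\op{V}'$ is $(d-2)$-connected, and its $\bpi_{d-1}$ is the cokernel of the connecting map $\partial\colon\bpi_d\sV(P\perp\HH)\to\bpi$. By (O2) and Proposition~\ref{prop:naive}(1), $\op{V}'$ has a section if and only if $e(P)$ maps to zero in $\op{H}^d(X,\op{coker}\partial)$.

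Wherever $P=\HH^d\perp P_0$, the fiber sequence receives a map from
\[
\op{GL}_d/\op{GL}_{d-1}\to\op{GL}_{d+1}/\op{GL}_{d-1}\to\op{GL}_{d+1}/\op{GL}_d.
\]
By Proposition~\ref{prop:local}, this map is surjective on $\bpi_d$ of the bases. The connecting map $\KMW_{d+1}\to\KMW_d$ of the linear sequence is $0$ for odd $d$ and $\eta$ for even $d$ \cite[Section 3]{AF}. For odd $d$ we obtain $\partial=0$, which proves (1).

For even $d$, the image of $\partial$ in such a local presentation is the image of $\bI^{d+1}$. Hence $\op{im}\partial$ and the image of $\bI^{d+1}(\sL)$ are subsheaves of $\bpi$ which agree over $U$. Both quotients are pure by Lemma~\ref{lem:pure}(1), so the subsheaves are equal. It follows that $\op{H}^d(X,\op{coker}\partial)$ is the quotient of $\op{H}^d(X,\bI^d/\bI^{d+1})$ by the images of the groups $\op{T}^0_d(P_x)$. By Springer's theorem, $\op{T}^0_d(P_x)$ contains a form of odd rank if and only if $i(P_x)>d$. This proves (2).
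\end{proof}

\subsection{Consequences and examples: real varieties}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}(3)]
Over $X(\R)$, the bundle $\op{C}(P)(\R)$ is fiberwise homotopy equivalent to the product $S(P_+)\times S(P_-)$ of the sphere bundles. So the condition is necessary. Assume that it holds. The ranks of $P_\pm$ are at least $d$. Let $M\subseteq X(\R)$ be the open and closed set on which one of them equals $d$.

The functor $Y\mapsto Y(\R)$ on \'etale $X$-schemes gives a pullback $\rho^*$ from Nisnevich sheaves on $X$ to sheaves on $X(\R)$, which preserves stalks at real points. The signature identifies $\rho^*\bI^d(\sL)$ with the local system $\Z(\sL)$. The induced map
\[
\rho^*\colon\op{H}^d(X,\bI^d(\sL))\to\op{H}^d(X(\R),\Z(\sL))
\]
is the real cycle class map. It is an isomorphism because $X$ is affine of dimension $d$ \cite[Proposition 3.4]{hornbostel}. Since $\op{I}^d(\mathbb C)=0$, Proposition~\ref{prop:local} shows that $\rho^*\bpi$ is $\Z(\sL)$ on $M$ and zero elsewhere.

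Let $\mathscr S$ be the sheaf of spaces of continuous sections of $S(P_+)\times S(P_-)$. Sections over $Y(\R)$, for $Y$ smooth over $X$, form an $\A^1$-invariant Nisnevich sheaf which receives a map from $\op{C}(P)$. We obtain a map $\rho^*\sV(P)\to\mathscr S$ of sheaves with $(d-2)$-connected stalks.

This map is an isomorphism on $\bpi_{d-1}$. Outside $M$ both sides vanish. At a point of $M$ both sides are infinite cyclic. The map is surjective there, because $\op{K}^{\op{MW}}_d(\R)\to\pi_{d-1}(\R^d\setminus0)$ is surjective and a $d$-dimensional totally isotropic subspace projects isomorphically onto the definite part of rank $d$. As $\mathscr S$ has a global section, we conclude that $\rho^*e(P)=0$.

Lift $e(P)$ to a class $\alpha\in\op{H}^d(X,\bI^d(\sL))$ supported in finitely many closed points. At a real point $x\notin M$ we have $\op{T}^0_d(P_x)=\op{W}(\R)$, so such points can be omitted. Then $\rho^*\alpha$ vanishes outside $M$. It vanishes on $M$ because $\rho^*e(P)=0$. Hence $\alpha=0$, and Theorem~\ref{thm:main} applies.
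\end{proof}

\begin{example}\label{ex:real}
Let $X$ be the real algebraic sphere of even dimension $d$, with tangent bundle $E$. The form $P=\HH(E)\perp\langle1\rangle$ is stably trivial of rank $2d+1$, and $P_-\cong E(\R)$ has no nowhere vanishing section. So Theorem~\ref{thm:consequences}(1) fails for every even $d$.

For any $d\geq 2$, let $X=\mathbb P^d_\R\setminus\{\sum x_i^2=0\}$ and $E=\mathscr O(1)^{\oplus d}$. The top Stiefel--Whitney class of $E(\R)$ is non-zero. Hence $\HH(E)\perp\langle1\rangle^{\perp N}$ has non-zero Euler class for all $N\geq1$. Thus the obstruction in Theorem~\ref{thm:main}(1) occurs in every dimension and in every rank $>2d$.
\end{example}

\subsection{Consequences and examples: other base fields}

\begin{example}
Let $X$ be a smooth affine variety of dimension $d\geq2$ over an algebraically closed field. Then $\bI^{d+1}$ vanishes on $X$, so $\op{H}^d(X,\bI^d(\sL))=\op{CH}^d(X)/2$. This group is zero because $\op{CH}^d(X)$ is divisible. Every form of rank $>2d$ and Witt index $\geq d$ on $X$ therefore splits off a hyperbolic plane. In rank $2d+1$ this removes the spin lift from \cite[Corollary 1.4(1)]{wendt}.
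\end{example}

\begin{example}
Let $q=\HH^n\perp\phi$, where $\phi$ is an anisotropic Pfister form over $k$ of rank $\geq2$. Then $\op{T}^0_n(q)$ is the annihilator of $\phi$, so that the local contribution to the obstruction group is
\[
\op{W}(k)/\op{T}^0_n(q)\cong\phi\cdot\op{W}(k).
\]
Indeed, $\phi$ is hyperbolic wherever it is isotropic, so it annihilates the transfers. Conversely, the annihilator is generated by the forms $\langle1,-c\rangle$ with $c$ represented by $\phi$ \cite[Section 6]{EKM}. Such a $c$ is represented by a subform $\langle1,-a\rangle$ of $\phi$, so it is the norm of some $\lambda\in k(\sqrt a)$. If $s(1)=0$, then $s_*\langle\lambda\rangle$ is similar to $\langle1,-c\rangle$.
\end{example}

\appendix
\section{On the metastable range}\label{sec:meta}

In this appendix we prove Theorem~\ref{thm:meta}. We use the weak cellular classes $O(S^{a,b})$ of \cite{ABH}. The class $O(S^{a,b})$ contains the spaces $S^{a,b}\wedge Y_+$ with $Y$ smooth, and it is closed under colimits and cofiber extensions. Its members are $(a-b-1)$-connected. The main theorem of \cite{ABH} is the following. Over a field of characteristic $0$, if $\mathscr X\in O(S^{a,b})$ with $a-b\geq2$ and $b\geq2$, then the fiber of $\mathscr X\to\Omega^{2,1}\Sigma^{2,1}\mathscr X$ lies in $O(S^{c,2b})$, where $c=\min(2a-1,a+2b-1)$.

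\begin{lemma}\label{lem:freudenthal}
Let $q$ be a form over a field of characteristic $0$ with $i(q)\geq n\geq3$. The fiber of $\Lmot\op{C}(q)\to\Omega^\infty\Sigma^\infty\op{C}(q)$ is $(2n-4)$-connected.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:cone}, now allowing $m=0$. We have $\op{C}^\circ\simeq S^{2n-1,n}$, and $Z$ has codimension $\geq n-1$. Stratify $Z$ by smooth subschemes with trivial normal bundles. Homotopy purity then shows that $\op{C}\in O(S^{2n-2,n-1})$.

By the theorem just quoted, the fiber of $\Sigma^{2j,j}\op{C}\to\Omega^{2,1}\Sigma^{2j+2,j+1}\op{C}$ is $(2n+2j-4)$-connected for all $j\geq0$. The functor $\Omega^{2j,j}$ lowers connectivity by at most $j$ \cite[Theorem 6.13]{MField}. Passing to the colimit over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
(1) Let $\mathbb S(P)$ be the target of $e^{\op{st}}(P)$, and let $\sV^{\op{st}}$ be the sheaf of spaces of null-homotopies of $e^{\op{st}}(P)$. A section of $\op{V}(P)$ gives a null-homotopy, so there is a map $\sV(P)\to\sV^{\op{st}}$.

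For $x\in X$ we have $\mathscr O^h_{X,x}\cong k\{t_1,\dots,t_c\}$ with $k=\kappa(x)$, and $P$ is extended there from $q=P_x$. A base point of $\op{C}(q)$ identifies $\mathbb S(q)$ with $\Sigma\Sigma^\infty\op{C}(q)$. It also identifies the map on stalks with the map of Lemma~\ref{lem:freudenthal}, evaluated on $k\{t_1,\dots,t_c\}$. Since $d-1\leq2n-4$, the assertion follows from (O1).

(2) Let $f\colon Y\to X$ be the cover. We show that $e^{\op{st}}(P)$ vanishes both after localizing at $2$ and after inverting $2$. For every residue field $k$ of $X$, the ideal $\op{I}(k)$ is a nil ideal of $2$-primary torsion. So $\op{GW}(k)_{(2)}$ is local and $\op{GW}(k)[\frac12]=\Z[\frac12]$.

Let $\tau$ be the composite $\one_X\to f_*\one_Y\simeq f_\sharp\one_Y\to\one_X$. Since $f^*e^{\op{st}}(P)=0$, we have $e^{\op{st}}(P)\circ\tau=0$. At each point of $X$, the map $\tau$ is the trace form of the fiber of $f$ \cite{hoyois}. This form has odd rank, so it is invertible after localizing at $2$. Pullback to the points of $X$ is conservative. Hence $\tau$ is $2$-locally invertible, and $e^{\op{st}}(P)$ vanishes $2$-locally.

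Next we show that $[\one_X,\mathbb S(P)][\frac12]=0$. Since $X$ has cohomological dimension $\leq d$, it suffices to show that $\Sigma^\infty\op{C}(q)[\frac12]$ is $d$-connective in the homotopy $t$-structure, for all $q=P_x$. Let $g\colon\Spec k'\to\Spec k$ be a tower of quadratic extensions which splits $q$. Its trace form is invertible in $\op{GW}(k)[\frac12]$. So our spectrum is a retract of its image under $g_\sharp g^*$, and we may assume that $q$ is split.

If $r=2l>2d$, then $\Sigma^\infty\op{C}(q)$ is $(l-1)$-connective by Proposition~\ref{prop:global}, and $l-1\geq d$.

If $r=2l+1$, write $q=\HH^l\perp\langle a\rangle$. Then $Z_{\op{red}}=\A^l\setminus0$, and its normal bundle $y^\perp\oplus\mathscr O$ has the class of $\mathscr O^l$ in $\op{K}_0$. So $\op{C}/\op{C}^\circ$ is stably $S^{2l,l}\vee S^{4l-1,2l}$, and $\Sigma^\infty\op{C}$ is the cofiber of a map
\[
S^{2l-1,l}\vee S^{4l-2,2l}\longrightarrow S^{2l-1,l}.
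\]
By the proof of Proposition~\ref{prop:generators}, $\iota\circ h$ is null, so $h$ factors through this map. There are no non-zero maps $S^{2l-1,l}\to S^{4l-2,2l}$, for connectivity reasons. Hence the first component divides $h$ in $\op{GW}(k)$, and it becomes a unit after inverting $2$. Thus $\Sigma^\infty\op{C}[\frac12]\simeq S^{4l-1,2l}[\frac12]$. This spectrum is $(2l-1)$-connective, and $2l-1\geq2n-1\geq d$.

It follows that $e^{\op{st}}(P)=0$, and (1) applies.
\end{proof}

\end{document}
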